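\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dom}{dom}
\newcommand{\COF}{\mathbf{Cof}(\mathcal N)}
\newcommand{\uhr}{\restriction}
\newcommand{\such}{\,:\,}

\begin{document}

\title{On needed reals for the null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mildenberger and Shelah proved that only hyperarithmetic reals are needed, in
the sense of Blass, for the cofinality relation on the Lebesgue null sets. We
give a short direct proof. It is a recursion of length $\omega$ with two cases
at each step, and it uses no generic extension, no compactness argument and no
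reduction to Solovay's theorem on domination. It yields a stronger statement:
if $A\subseteq\omega$ is not $\Pi^1_1$, then every null set is covered by a
null set with a code in which $A$ is not recursively enumerable. The same idea
applies to slaloms and to Amoeba forcing.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note is about the following notions from \cite{Blass} and \cite{MS}.

\begin{definition}\label{0.1}
Let $R$ be a binary relation on the reals. A set $Y$ is \emph{$R$-adequate} if
for each $x\in\dom(R)$ there is $y\in Y$ with $xRy$.
\begin{enumerate}
\item A real $\eta\in{}^\omega2$ is \emph{needed} for $R$ if each $R$-adequate
set has a member $y$ with $\eta\leq_T y$.
\item It is \emph{weakly needed} for $R$ if this holds for the $R$-adequate
sets of the least possible size.
\end{enumerate}
\end{definition}

By Jockusch \cite{Jockusch} and Solovay \cite{Solovay}, the reals needed for
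eventual domination are the hyperarithmetic ones. Blass showed that these are
also needed for $\COF$, the inclusion relation on null sets, and asked whether
any others are. The main theorem of Mildenberger and Shelah
\cite[1.4--1.6]{MS} says that there are no others. Their proof, the only one
known to us, takes Amoeba generics over countable elementary submodels. From a
computation relative to the generic tree it obtains a computation relative to
any sufficiently large function, by compactness of a tree of finite
approximations to conditions. Solovay's theorem then finishes the argument.

We omit the passage through domination. One ingredient of \cite{MS} is kept:
two conditions with the same finite part and small remainders are compatible.
Quantifying over all such conditions gives a $\Pi^1_1$ definition at once. The
closest earlier form of this definition that we know is in Greenberg,
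Harrison-Trainor, Patey and Turetsky \cite[Proposition~2.3]{GHPT}, for a set
enumerated by one fixed machine from all functions above a given one. Our
conditions are a variant of those of localization forcing \cite{BJ}. They take
the role that Hechler conditions have in the study of moduli of computation
\cite{GS}.

The proof of the main theorem consists of \ref{1.2}--\ref{1.5}. From recursion
theory it uses only Kleene's theorem that a set of natural numbers is
hyperarithmetic iff it is $\Delta^1_1$ (see \cite{Sacks}). The rest of
Section~\ref{S1} treats other codings and the known converse. Section~\ref{S2}
recovers the results of \cite{MS} on slaloms and on the Amoeba generic. We do
not discuss the reaping relation.

\section{Needed reals for the null ideal}\label{S1}

In this section we show that every real needed for $\COF$ is hyperarithmetic.

First we fix some notation. $\Leb$ is the usual product measure on
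${}^\omega2$. For a finite sequence $s$ we let $\lg(s)$ be its length, and
$s\trianglelefteq x$ means that $s$ is an initial segment of $x$. For
$s\in{}^{\omega>}2$ we put $[s]=\{x\in{}^\omega2\such s\trianglelefteq x\}$.
A clopen set is a finite union of such cylinders. We identify it with a natural
number in the canonical way, so that inclusion, the Boolean operations and
$\Leb$ are recursive. The $e$th set recursively enumerable (r.e.) in the oracle
$c$ is $W_e^c$. For a finite sequence $s$, the set $W_e^s$ is what the $e$th
machine enumerates in $\lg(s)$ steps with questions to $s$ only. Thus
$W_e^c=\bigcup_k W_e^{c\uhr k}$. All pointclasses are lightface.

\begin{definition}\label{1.1}
\begin{enumerate}
\item A \emph{code} is a sequence $c=\langle c(n)\such n\in\omega\rangle$ of
clopen subsets of ${}^\omega2$ with $\Leb(c(n))\leq2^{-n}$. It stands for the
null set
\[N(c)=\{x\such x\in c(n)\text{ for infinitely many }n\}.\]
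We let $\COF$ be the set of pairs of codes $(b,c)$ with $N(b)\subseteq N(c)$.
\item A code $u$ is \emph{thin} if $\lim_n2^n\Leb(u(n))=0$.
\item For a code $u$ and $m\in\omega$ let
\[E(u,m)=\{c\such c\text{ is a code},\ c\uhr m=u\uhr m,\
(\forall n)\ u(n)\subseteq c(n)\}.\]
\end{enumerate}
\end{definition}

The more a code computes, the stronger the next theorem is. Claim~\ref{1.6}
will show that our codes compute the customary ones, including those of
\cite{MS}.

\begin{theorem}\label{1.2}
Assume that $A\subseteq\omega$ is not $\Pi^1_1$ and that
$X\subseteq{}^\omega2$ is null. Then there is a code $c$ such that
$X\subseteq N(c)$ and $A$ is not r.e.\ in $c$.
\end{theorem}

\begin{conclusion}[Mildenberger and Shelah]\label{1.3}
Every real that is needed, or just weakly needed, for $\COF$ is
hyperarithmetic.
\end{conclusion}

\begin{proof}
Let $\eta$ be non-hyperarithmetic and let $A$ be its graph. Then $A$ is not
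$\Pi^1_1$, for otherwise both $\eta^{-1}\{0\}$ and $\eta^{-1}\{1\}$ would be
$\Pi^1_1$. Moreover, $A$ is r.e.\ in any oracle that computes $\eta$. Take an
adequate set of the least size, and replace each member $b$ by a code given by
\ref{1.2} for $X=N(b)$. The new set is adequate and not larger, and none of its
members computes $\eta$.
\end{proof}

\noindent\emph{Proof of \ref{1.2}.} We start from a standard fact.

\begin{fact}\label{1.4}
There is a thin code $u$ with $X\subseteq N(u)$.
\end{fact}

\begin{proof}
For each $k$ cover $X$ by disjoint cylinders of total measure at most
$2^{-k-1}$. List the members of all these covers as
$\langle J_i\such i\in\omega\rangle$, keeping repetitions and allowing empty
terms. Then $\sum_i\Leb(J_i)\leq1$, and each point of $X$ is in $J_i$ for
infinitely many $i$. Choose $0=i_0<i_1<\cdots$ with
$\sum_{i\geq i_n}\Leb(J_i)\leq4^{-n}$, and let
$u(n)=\bigcup\{J_i\such i_n\leq i<i_{n+1}\}$.
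\end{proof}

Directly from the definition we have $u\in E(u,m)$, and
\begin{equation}\tag{$\ast$}\label{mono}
\text{if }u'\in E(u,m)\text{ and }m'\geq m,\text{ then }
E(u',m')\subseteq E(u,m).
\end{equation}
The next claim disposes of one machine.

\begin{claim}\label{1.5}
Let $u$ be a thin code and let $m,e\in\omega$. There are a thin $u'\in E(u,m)$
and $m'>m$ such that $W_e^c\neq A$ for all $c\in E(u',m')$.
\end{claim}

\begin{proof}
By \eqref{mono} we may increase $m$. So we assume that
$\Leb(u(n))\leq2^{-n-1}$ for all $n\geq m$. Let
\begin{align*}
L&=\{v\such v\text{ is a thin code},\ v\uhr m=u\uhr m,\
(\forall n\geq m)\ \Leb(v(n))\leq2^{-n-1}\},\\
B&=\{j\in\omega\such(\forall v\in L)(\exists c\in E(v,m))\ j\in W_e^c\}.
\end{align*}
Then $u\in L$. The set $L$ is arithmetical, because its definition mentions
only the finite part $u\uhr m$ of $u$.

A computation reads only finitely much of its oracle, and a member of $E(v,m)$
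stays in $E(v,m)$ when a tail of it is replaced by the same tail of $v$. Hence
in the definition of $B$ we may restrict $c$ to codes that differ from $v$ in
finitely many places. This makes ``$\exists c$'' a number quantifier. So $B$ is
$\Pi^1_1$, and therefore $B\neq A$.

\smallskip
\emph{First case: there is $j\in A\setminus B$.} Take $v\in L$ such that
$j\notin W_e^c$ for all $c\in E(v,m)$. Let $u'(n)=u(n)\cup v(n)$ and $m'=m+1$.
Since $u,v\in L$, the sequence $u'$ is a thin code in $E(u,m)\cap E(v,m)$. By
\eqref{mono}, $j\notin W_e^c$ for all $c\in E(u',m')$.

\smallskip
\emph{Second case: there is $j\in B\setminus A$.} Since $u\in L$, there is
$u'\in E(u,m)$ with $j\in W_e^{u'}$. As above we may take $u'$ to differ from
$u$ in finitely many places, so that $u'$ is thin. Choose $m'>m$ with
$j\in W_e^{u'\uhr m'}$. Then $j\in W_e^c$ for all $c\in E(u',m')$.
\end{proof}

\noindent\emph{End of the proof of \ref{1.2}.} Let $u_0$ be as in \ref{1.4} and
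let $m_0=0$. Obtain $(u_{e+1},m_{e+1})$ by applying \ref{1.5} to $u_e$, $m_e$
and $e$. By \eqref{mono}, $u_d\in E(u_e,m_e)$ whenever $d\geq e$. As the $m_e$
increase strictly, for each $n$ the sequence
$\langle u_d(n)\such d\in\omega\rangle$ has an eventual value $c(n)$.
Membership in $E(u_e,m_e)$ is checked coordinate by coordinate, so
$c\in E(u_e,m_e)$ for every $e$. From $c\in E(u_0,m_0)$ we get that $c$ is a
code with $X\subseteq N(c)$. From $c\in E(u_{e+1},m_{e+1})$ we get
$W_e^c\neq A$. \hfill$\square_{\ref{1.2}}$

\medskip

Now we turn to other codings. A tree is a subset $T$ of ${}^{\omega>}2$ that is
closed under initial segments, and $\lim(T)$ is its set of infinite branches.
In \cite[proof of 1.4]{MS}, a tree $T$ without leaves and with
$\Leb(\lim(T))>0$ stands for the set
\[N_T=\{x\such\text{no finite modification of $x$ is in }\lim(T)\},\]
which is null by the zero-one law.

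\begin{claim}\label{1.6}
Theorem~\ref{1.2} and Conclusion~\ref{1.3} remain true if null sets are coded
\begin{enumerate}
\item as $\bigcap_kU_k$, by an enumeration of cylinders forming open sets $U_k$
with $\Leb(U_k)\leq2^{-k}$, with or without the reals $\Leb(U_k)$, or
\item as $N_T$, by a tree $T$ without leaves and with $\Leb(\lim(T))>0$.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume that $X$ is closed under finite modifications. It suffices to
compute, from a code $c$ with $X\subseteq N(c)$, a code of the new kind for a
superset of $X$.

(1) Take $U_k=\bigcup_{n>k}c(n)$. The sets $c(n)$ with $n\leq\ell$ determine
its measure up to $2^{-\ell}$.

(2) We use the familiar supermartingale of a test. For $s\in{}^\ell2$ let
\[d(s)=2^{-\ell-3}+2^\ell\sum_{n=4}^{2\ell+4}\Leb(c(n)\cap[s]).\]
This rational number is computable from $c$, and
$d(\langle\rangle)\leq\frac3{16}$. The mean of $d(s^\frown0)$ and
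$d(s^\frown1)$ is at most
$d(s)-2^{-\ell-4}+2^\ell(2^{-2\ell-5}+2^{-2\ell-6})\leq d(s)$. So
$T=\{s\such(\forall t\trianglelefteq s)\ d(t)<1\}$ is a $c$-recursive tree
without leaves. Summing over the minimal $t\notin T$, the same inequality gives
$\sum2^{-\lg(t)}\leq\sum2^{-\lg(t)}d(t)\leq\frac3{16}$. Hence
$\Leb(\lim(T))\geq\frac{13}{16}$. If $x\in c(n)$ and $n\geq4$, then
$d(x\uhr\ell)\geq1$ for large $\ell$. Thus $X\cap\lim(T)=\emptyset$, and so
$X\subseteq N_T$.
\end{proof}

The converse of \ref{1.3} is due to Jockusch and Blass; see
\cite[1.5--1.6]{MS}. Since it depends on the coding, we include a proof for the
codes of \ref{1.1}. We write $f\leq^*g$ if $f(n)\leq g(n)$ for almost all $n$,
and we let $\mathbf D$ be this relation on ${}^\omega\omega$. The first step is
taken from \cite[Proposition~2.3]{GHPT}.

\begin{fact}\label{1.7}
If $A$ is $\Pi^1_1$, there is $f\in{}^\omega\omega$ such that $A$ is r.e.\ in
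each $g\geq^*f$.
\end{fact}

\begin{proof}
By the normal form for $\Pi^1_1$ sets, there are uniformly recursive trees
$T_j\subseteq{}^{\omega>}\omega$ such that $j\in A$ iff $T_j$ has no infinite
branch. For $j\notin A$ pick a branch $f_j$. Choose $f$ with
$f(i+j)\geq f_j(i)$ for all $i$ and all $j\notin A$. After a finite change we
may assume that $g\geq f$ everywhere. By K\"onig's lemma, $j\in A$ iff for some
$k$ there is no $s\in T_j$ of length $k$ with $(\forall i<k)\ s(i)\leq g(i+j)$.
This is r.e.\ in $g$.
\end{proof}

The second step uses independent clopen sets, as in the usual Tukey reductions
to the null ideal \cite{BJ}.

\begin{claim}\label{1.8}
For each $f\in{}^\omega\omega$ there is a code $b$ such that every code $c$
with $N(b)\subseteq N(c)$ computes some $g\geq^*f$.
\end{claim}

\begin{proof}
We may assume $f(n)\geq n$. Let $b(n)$ be the set of $x$ that vanish on
$[f(n),f(n)+n)$, so that $\Leb(b(n))=2^{-n}$. Given $c$, let $g(n)$ be the
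least $\ell$ such that $c(0),\dots,c(2n)$ depend only on the coordinates below
$\ell$. Suppose that $g(n)\leq f(n)$ for infinitely many $n$. The set
$K={}^\omega2\setminus\bigcup_{i\geq2}c(i)$ is closed, has measure at least
$\frac12$, and is disjoint from $N(c)$. We find a point of $K\cap N(b)$.

Let $\delta=\Leb(K\cap[s])>0$. Take any $n\geq\lg(s)$ with $2^{-n}<\delta$ and
$g(n)\leq f(n)$. The set $[s]\setminus\bigcup_{2\leq i\leq2n}c(i)$ has measure
at least $\delta$ and is independent of $b(n)$. Therefore
\[\Leb(K\cap[s]\cap b(n))\geq\delta2^{-n}-2^{-2n}>0.\]
So $s$ has a proper extension $t$ with $[t]\subseteq b(n)$ and
$\Leb(K\cap[t])>0$. Starting with $s=\langle\rangle$ and repeating this with
increasing $n$, we obtain a point of $K\cap N(b)$. This contradicts
$N(b)\subseteq N(c)$.
\end{proof}

\begin{corollary}\label{1.9}
For $\eta\in{}^\omega2$ the following are equivalent:
\begin{enumerate}
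\item[(a)] $\eta$ is needed for $\COF$,
\item[(b)] $\eta$ is weakly needed for $\COF$,
\item[(c)] $\eta$ is hyperarithmetic,
\item[(d)] $\eta$ is needed for $\mathbf D$.
\end{enumerate}
Moreover, $A\subseteq\omega$ is $\Pi^1_1$ iff each $\COF$-adequate set has a
member in which $A$ is r.e.
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is \ref{1.3}. For
(c)$\Rightarrow$(d), apply \ref{1.7} to the graph of $\eta$. By \ref{1.8}, the
functions computed by members of a $\COF$-adequate set form a
$\mathbf D$-adequate set, which gives (d)$\Rightarrow$(a). The last statement
follows from \ref{1.2}, \ref{1.7} and \ref{1.8}.
\end{proof}

In particular, Solovay's implication (d)$\Rightarrow$(c) has been proved along
the way.

\section{Needed reals for slaloms and a scheme for generic reals}\label{S2}

In this section we first carry Theorem~\ref{1.2} over to slaloms, which gives
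\cite[2.10]{MS}. Then we state the idea of Claim~\ref{1.5} for a forcing notion
and deduce \cite[1.1]{MS}. Nothing here is used in Section~\ref{S1}.

\begin{definition}\label{2.1}
A \emph{slalom} is a sequence $S$ of finite subsets of $\omega$, given by
canonical indices, with $|S(n)|\leq n$. We let $\mathbf{SL}$ be the set of
pairs $(f,S)$ such that $f\in{}^\omega\omega$, $S$ is a slalom, and
$f(n)\in S(n)$ for all $n\geq1$.
\end{definition}

\begin{theorem}\label{2.2}
If $A$ is not $\Pi^1_1$ and $f\in{}^\omega\omega$, then there is $S$ such that
$(f,S)\in\mathbf{SL}$ and $A$ is not r.e.\ in $S$. The reals needed for
$\mathbf{SL}$ are precisely the hyperarithmetic ones.
\end{theorem}

\begin{proof}
Call a slalom $u$ thin if $|u(n)|/n\to0$, and define $E(u,m)$ as in \ref{1.1}
with slaloms for codes. In the proof of \ref{1.5} replace the bound
$\Leb(v(n))\leq2^{-n-1}$ by $|v(n)|\leq n/2$, for $u$ as well as for $v$. Again
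$L$ is arithmetical, and the coordinatewise union of two members of $L$ is a
thin slalom. So the proof goes through unchanged. Start the recursion with
$u_0(0)=\emptyset$ and $u_0(n)=\{f(n)\}$ for $n\geq1$. This gives the first
statement, and as in \ref{1.3} all needed reals are hyperarithmetic. For the
converse use \ref{1.7} with $g(n)=\max(S(n)\cup\{0\})$.
\end{proof}

\begin{theorem}\label{2.3}
Let $Q$ be a forcing notion whose conditions are reals, and let $\dot\rho$ be a
name for a member of ${}^\omega\omega$. Say that $q$ \emph{admits} $s$ if some
extension of $q$ forces $s\trianglelefteq\dot\rho$. Assume that
\begin{enumerate}
\item[(a)] each condition lies in a $\Sigma^1_1$ set of pairwise compatible
conditions,
\item[(b)] for $q\in Q$, ``$q$ admits $s$'' is equivalent to a $\Pi^1_1$
relation in $q$ and $s$.
\end{enumerate}
If $G$ is $Q$-generic over $V$ and $A\in V$ is r.e.\ in $\dot\rho[G]$, then $A$
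is $\Pi^1_1$. So every real of $V$ that is recursive in $\dot\rho[G]$ is
hyperarithmetic.
\end{theorem}

\begin{proof}
Let $p$ force $W_e^{\dot\rho}=A$, and let $L\ni p$ be as in (a). We claim that
in $V$
\[j\in A\iff(\forall q\in L)(\exists s)\,
(q\text{ admits }s\ \wedge\ j\in W_e^s).\]
If $j\in A$ and $q\in L$, then a common extension of $p$ and $q$ forces
$j\in W_e^{\dot\rho}$, and a further extension decides an $s$ that witnesses
this. For the other direction take $q=p$. By (a) and (b), the right-hand side
is $\Pi^1_1$.
\end{proof}

Amoeba forcing $\mathbb Q$ consists of the trees $q\subseteq{}^{\omega>}2$ with
$\Leb(\lim(q))>\frac12$, smaller trees being stronger. The generic tree is
$T=\bigcap G$. The trees without leaves, with which \cite[1.1]{MS} is stated,
form a dense suborder.

\begin{conclusion}\label{2.4}
Every set $A\subseteq\omega$ of the ground model that is r.e.\ in the Amoeba
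generic tree is $\Pi^1_1$. Every ground model real that is recursive in this
tree is hyperarithmetic, and hence needed for $\mathbf D$.
\end{conclusion}

\begin{proof}
We check the hypotheses of \ref{2.3} for $\rho(n)=T\cap{}^n2$.

(a) For a clopen set $C$ let $L_C$ consist of the conditions $q$ with
$\lim(q)\subseteq C$ and $2\Leb(\lim(q))>\Leb(C)+\frac12$. This set is
arithmetical. For $q,r\in L_C$ we have
\[\Leb(\lim(q\cap r))\geq\Leb(\lim(q))+\Leb(\lim(r))-\Leb(C)>\tfrac12.\]
Each condition $q$ is in some $L_C$, since $\lim(q)$ is a decreasing
intersection of clopen sets.

(b) Let $t\subseteq{}^{n\geq}2$. For $\sigma\in t\cap{}^n2$ put
$\delta_\sigma=\Leb(\lim(q)\cap[\sigma])$, and let $\delta$ be the sum of these
numbers. It suffices to show that some extension of $q$ forces
$\dot T\cap{}^{n\geq}2=t$ iff the following arithmetical statement holds:
\begin{equation}\tag{$\ast\ast$}\label{adm}
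t\text{ is the downward closure of }t\cap{}^n2,\quad
\text{all }\delta_\sigma>0,\quad\text{and }\delta>\tfrac12.
\end{equation}

Suppose that $r\subseteq q$ forces the equation. Strengthen $r$ so that it
omits the finitely many nodes of ${}^{n\geq}2\setminus t$, and then remove all
nodes $\sigma$ with $\Leb(\lim(r)\cap[\sigma])=0$. As $r$ forces
$\dot T\subseteq r$, we now have $r\cap{}^{n\geq}2=t$, and \eqref{adm} follows.

Conversely, assume \eqref{adm}. Choose $\lambda<1$ with
$\frac12<\lambda\delta<\frac12+\frac12\min_\sigma\delta_\sigma$. Then
$\lambda>\frac12$. Choose closed sets $F_\sigma\subseteq\lim(q)\cap[\sigma]$ of
measure $\lambda\delta_\sigma$, and let $r$ be the tree of initial segments of
members of $\bigcup_\sigma F_\sigma$. Then $r$ extends $q$ and
$r\cap{}^{n\geq}2=t$. A subtree of $r$ that omits a node of $t$ omits some
$\sigma\in t\cap{}^n2$, so its branches have measure at most
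$\lambda\delta-\lambda\delta_\sigma<\frac12$. Thus every extension of $r$
contains $t$, and $r$ forces $\dot T\cap{}^{n\geq}2=t$.
\end{proof}

\end{document}
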